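\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tmin}{\otimes_{\min}}
\newcommand{\tmax}{\otimes_{\max}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[Homogeneous tensor products of cones]{Characterization of homogeneous tensor products of convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

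\begin{abstract}
We determine all pairs of convex cones for which some cone between the minimal and the maximal tensor product is homogeneous. Unless one of the two is simplicial, one is the positive cone of a finite dimensional $C^*$-algebra and the other comes from the path algebra of an acyclic quiver. No self-duality is assumed.
\end{abstract}

\maketitle

\section{Introduction}

In the setting of Namioka and Phelps \cite{NP69}, two convex cones $A\subset V$ and $B\subset W$ have a smallest and a largest tensor product in $V\otimes W$. We call any closed convex cone lying between the two a \emph{composite} of $A$ and $B$. If a composite is homogeneous, then it can be replaced by an isomorphic one which is invariant under triangular groups of automorphisms of both factors (see Theorem \ref{thinv}).

With this invariance we solve, in Theorem \ref{thmain}, the problem of deciding which pairs of cones have a homogeneous composite. Suppose that neither cone is simplicial. Then such a composite exists if and only if, up to the order of the factors,
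$$A\cong\Herm_+(r_1,\C)\oplus\dots\oplus\Herm_+(r_t,\C)\qquad\text{and}\qquad B\cong\Omega_Q .$$
Here $\Herm_+(r,\C)$ is the cone of positive semidefinite complex $r\times r$ matrices, and $\Omega_Q$ is a cone built from the paths of a finite quiver $Q$ without oriented cycles. We also find the composite, which is unique up to linear isomorphism.

Earlier work on composites follows two lines. The first deals with the two extreme tensor products. Its main result, due to Aubrun, Lami, Palazuelos and Pl\'avala \cite{ALPP21}, is that they coincide only if one factor is simplicial. For every other pair there are many composites, and one asks whether some of them have good properties.

The second line concerns this question, and comes from the axiomatics of quantum theory. There a cone describes the states of a system, and a composite in our sense is a locally tomographic joint system. Hanche-Olsen \cite{HO85} proved that a JB-algebra which has a suitable Jordan tensor product with $\Herm(2,\C)$ is the self-adjoint part of a $C^*$-algebra. Barnum and Wilce \cite{BW14} deduced, under compatibility assumptions on composites, that a locally tomographic theory containing the qubit cone $\Herm_+(2,\C)$ is complex quantum theory with superselection rules, provided that its cones are homogeneous and self-dual. Composites of Euclidean Jordan algebras were studied further in \cite{BGW20}. Homogeneity has an operational meaning in terms of steering \cite{BGW13}, whereas self-duality is harder to justify. Barnum, Ududec and van de Wetering \cite{BUW23} replaced it by transitivity on pure states, and showed that for homogeneous cones this implies self-duality again. Thus the classifications in these papers all pass through Jordan algebras. They leave open what happens when self-duality is dropped and nothing takes its place.

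Our only hypothesis is that the composite is homogeneous. We assume nothing about the factors, about inner products, or about the extension of their automorphisms to the composite. It turns out that the conclusion of Hanche-Olsen then fails, and that the exceptions can be listed: the cones having a homogeneous composite with a qubit correspond one-to-one to finite acyclic quivers. There are exceptions even among symmetric cones, namely the Lorentz cones of even dimension at least $6$. The proof rests on Vinberg's theory of triangular groups \cite{Vi61,Vi63} and on Ishi's matrix realization of homogeneous cones \cite{Is11,Is15}.

Section \ref{sec2} contains the definitions and the invariance theorem. In Section \ref{sec31} we recall the matrix realization and introduce the cones $\Omega_Q$. The characterization is proved in Section \ref{sec32}, and Section \ref{sec33} collects some comments.

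\section{Composites of convex cones}\label{sec2}

By a \emph{cone} we mean a closed convex cone with non-empty interior, containing no line, in a non-zero finite dimensional real linear space. The dual cone of $A\subset V$ is $A^*\subset V^*$. Isomorphisms of cones are linear, and $\Aut(A)=\{g\in GL(V)\colon gA=A\}$. The cone $A$ is \emph{simplicial} if it is isomorphic to $\R_{\geq0}^{\,n}$. It is \emph{homogeneous} if $\Aut(A)$ acts transitively on its interior; the identity component of $\Aut(A)$ then does so too.

For cones $A\subset V$ and $B\subset W$ put
$$A\tmin B=\mathrm{conv}\{x\otimes y\colon x\in A,\ y\in B\},\qquad A\tmax B=(A^*\tmin B^*)^* .$$
Both are cones in $V\otimes W$. A \emph{composite} of $A$ and $B$ is a cone $C$ with
$$A\tmin B\subset C\subset A\tmax B .$$
For $z\in C$, $\xi\in A^*$ and $\eta\in B^*$ we then have $(\xi\otimes\Id)z\in B$ and $(\Id\otimes\eta)z\in A$. If $A$ is simplicial, the only composite is the direct sum of $\dim V$ copies of $B$.

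\begin{lemma}\label{lemface}
Every composite $C$ has a face isomorphic to $A$ and a face isomorphic to $B$.
\end{lemma}
\begin{proof}
Take an exposed ray $\R_{\geq0}b=B\cap\ker\eta$ with $\eta\in B^*$, and an interior point $\xi_0$ of $A^*$. The face $C\cap\ker(\xi_0\otimes\eta)$ contains $A\otimes b$. If $z$ lies in this face, then $\xi_0$ vanishes on $(\Id\otimes\eta)z\in A$, so $(\Id\otimes\eta)z=0$. Hence $(\xi\otimes\Id)z\in B\cap\ker\eta$ for all $\xi\in A^*$, which gives $z\in A\otimes b$. The argument for $B$ is the same.
\end{proof}

A linear Lie group is \emph{triangular} if all its elements are triangular in one real basis. We will use the following fixed point theorem of Vinberg \cite{Vi61}.

\begin{lemma}\label{lemfix}
A connected triangular subgroup of $GL(U)$ has a fixed point in every non-empty compact invariant subset of the projective space of $U$.
\end{lemma}
\begin{proof}
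The Lie algebra is solvable, so it has a basis $X_1,\dots,X_d$ such that $X_1,\dots,X_{k-1}$ span an ideal in the span of $X_1,\dots,X_k$. The points of the subset which are fixed by the flows of $X_1,\dots,X_{k-1}$ form a compact set, invariant under $e^{tX_k}$. Let $[u]$ belong to it. Since $X_k$ has real eigenvalues, $[e^{tX_k}u]$ converges as $t\to\infty$, and the limit is fixed by the flow of $X_k$ as well. We conclude by induction.
\end{proof}

Now let $C$ be a homogeneous composite. Fix an interior point $z_0$ of $A\tmin B$ and put
$$K=\{\gamma\in GL(V\otimes W)\colon \gamma C\text{ is a composite and }\gamma z_0=z_0\}.$$
By homogeneity, every composite isomorphic to $C$ equals $\gamma C$ for some $\gamma\in K$. The set $K$ is compact, by an argument in the spirit of Benz\'ecri \cite{Be60}. Indeed, let $I_{\min}$, $I_C$, $I_{\max}$ be the order intervals $[0,z_0]$ of the three cones. They are compact, have non-empty interior, and satisfy $\gamma I_C\subset I_{\max}$ and $\gamma^{-1}I_{\min}\subset I_C$. So $\gamma$ and $\gamma^{-1}$ are bounded on $K$, and the conditions defining $K$ are closed.

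It follows that the Lie algebras of the groups $\Aut(C')$, where $C'$ runs over the composites isomorphic to $C$, form a compact subset of a Grassmannian of $\mathfrak{gl}(V\otimes W)$. Let $G$ be a connected triangular group consisting of maps $g\otimes g'$ with $g\in\Aut(A)$ and $g'\in\Aut(B)$. It permutes the composites, so it preserves this subset. By Lemma \ref{lemfix}, applied in the Pl\"ucker embedding, $G$ normalizes the Lie algebra $\mathfrak g'$ of some $\Aut(C')$. For $\gamma\in G$, the interiors of $C'$ and of $\gamma C'$ are then both equal to the orbit of $z_0$ under the connected group with Lie algebra $\mathfrak g'$. Hence $\gamma C'=C'$, and we have proved

\begin{theorem}\label{thinv}
Let $C$ be a homogeneous composite of $A$ and $B$. Let $G$ be a connected triangular group of maps $g\otimes g'$ with $g\in\Aut(A)$ and $g'\in\Aut(B)$. Then there is a $G$-invariant composite of $A$ and $B$ which is isomorphic to $C$.
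\end{theorem}

\section{Characterization of homogeneous composites}

\subsection{Matrix realization and quiver cones}\label{sec31}

Let $N=n_1+\dots+n_r$. A \emph{system} $\cV$ of rank $r$ is a family of linear spaces $\cV_{lk}$ of real $n_l\times n_k$ matrices, $1\leq k<l\leq r$, such that
\begin{itemize}
\item[(V1)] $\cV_{lk}\cV_{kh}\subset\cV_{lh}$ for $h<k<l$,
\item[(V2)] $\cV_{lh}\cV_{kh}^\top\subset\cV_{lk}$ for $h<k<l$,
\item[(V3)] $aa^\top\in\R I_{n_l}$ for $a\in\cV_{lk}$.
\end{itemize}
The formula $aa^\top=|a|^2I_{n_l}$ defines a Euclidean norm on $\cV_{lk}$, with inner product $(a|a')=\tr(aa'^\top)/n_l$. For $a\in\cV_{lk}$, $b\in\cV_{kh}$ and $c\in\cV_{lh}$ we have
\begin{equation}\label{norm}
|ab|=|a|\,|b|,\qquad (ab|c)=(a|cb^\top).
\end{equation}
In particular,
\begin{equation}\label{trans}
h<k<l,\quad\cV_{kh}\neq0,\quad\cV_{lk}\neq0\quad\Longrightarrow\quad\cV_{lh}\neq0 .
\end{equation}

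Let $\mathfrak h_\cV$ be the algebra of block lower triangular $N\times N$ matrices with scalar diagonal blocks and with $(l,k)$ block in $\cV_{lk}$. Its elements with positive diagonal form a group $H_\cV$. Put $\cZ_\cV=\{T+T^\top\colon T\in\mathfrak h_\cV\}$, and let $\Omega_\cV$ be the cone of positive semidefinite matrices in $\cZ_\cV$. The group $H_\cV$ acts on $\cZ_\cV$ by $\rho(T)x=TxT^\top$, and $\rho(H_\cV)$ is connected and triangular. The differential $d\rho(T)x=Tx+xT^\top$ is injective on $\mathfrak h_\cV$.

We regard a block also as an $N\times N$ matrix vanishing elsewhere, and write $\tilde a=a+a^\top$. Let $E_k$ be the $k$th diagonal unit block. Then $\cZ_\cV$ is the direct sum of the \emph{Peirce spaces} $\tilde\cV_{kk}=\R E_k$ and $\tilde\cV_{lk}=\tilde\cV_{kl}=\{\tilde a\colon a\in\cV_{lk}\}$.

\begin{theorem}[\cite{Is11,Is15}; \cite{Vi61}, {\cite[Chapter 1]{Vi63}}]\label{threal}
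\leavevmode
\begin{itemize}
\item[(i)] Every homogeneous cone is isomorphic to some $\Omega_\cV$.
\item[(ii)] The group $\rho(H_\cV)$ acts simply transitively on the interior of $\Omega_\cV$, and the adjoint group does so on the interior of $\Omega_\cV^*$.
\item[(iii)] Every connected triangular subgroup of $\Aut(\Omega_\cV)$ is conjugate in $\Aut(\Omega_\cV)$ to a subgroup of $\rho(H_\cV)$.
\end{itemize}
\end{theorem}

Two systems of the same rank are \emph{isomorphic} if there are isometric bijections $\cV_{lk}\to\cV'_{lk}$ preserving the products in (V1). By \eqref{norm} they preserve the products in (V2) as well. Thus they induce a group isomorphism $T\mapsto T'$ and a linear map $\cZ_\cV\to\cZ_{\cV'}$ which sends $TT^\top$ to $T'T'^\top$. This map identifies the two cones together with their triangular groups.

The next fact is known (see e.g.\ \cite{GIL25}).

\begin{lemma}\label{lemhom}
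Every non-zero face of a homogeneous cone is homogeneous in its linear span.
\end{lemma}
\begin{proof}
Let $x\in\Omega_\cV$. If the first diagonal block of $x$ vanishes, so does the first block column. Otherwise an element of $H_\cV$ turns this block into the identity and clears the rest of the column. By induction, $x=\rho(T)\sum_{k\in I}E_k$ for some $T\in H_\cV$ and some set $I$ of indices. The face generated by $\sum_{k\in I}E_k$ is the cone of the system $(\cV_{lk})_{k,l\in I}$.
\end{proof}

Let $Q$ be a finite quiver without oriented cycles; multiple arrows are allowed. Number its vertices $1,\dots,s$ so that each arrow leads to a larger vertex. We write $qp$ for the path $p$ followed by the path $q$, and we allow paths of length zero. Let $K_k$ be the complex Hilbert space having the paths starting at $k$ as an orthonormal basis. For a path $p$ from $k$ to $l$ define $S_p\colon K_k\to K_l$ by $S_p(qp)=q$, and by zero on the paths which do not begin with $p$. Then $S_qS_p=S_{qp}$. If $p$ leads from $h$ to $l$ and $q$ leads from $h$ to $k\leq l$, then
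$$S_pS_q^*=\begin{cases}S_c&\text{if }p=cq\text{ for some path }c,\\0&\text{otherwise.}\end{cases}$$
For $k\leq l$ let $\cW^Q_{lk}$ be the complex span of the $S_p$ with $p$ leading from $k$ to $l$. We obtain
\begin{equation}\label{qrel}
\cW^Q_{kk}=\C\,\Id,\qquad\cW^Q_{lk}\cW^Q_{kh}\subset\cW^Q_{lh},\qquad\cW^Q_{lh}(\cW^Q_{kh})^*\subset\cW^Q_{lk}\qquad(h\leq k\leq l).
\end{equation}
We treat complex matrices as real matrices of double size. Then $(\cW^Q_{lk})_{k<l}$ is a system, and the $S_p$ are orthonormal over $\C$.

\begin{definition}
The cone $\Omega_Q\subset\cZ_Q$ of the system $\cW^Q$ is the \emph{quiver cone} of $Q$. For $r\geq1$, the quiver $Q[r]$ is obtained by replacing each vertex $k$ by a chain $(1,k)\to\dots\to(r,k)$, and each arrow $k\to l$ by an arrow $(r,k)\to(1,l)$.
\end{definition}

\begin{example}\label{ex}
The chain $1\to2\to\dots\to s$ gives $\Herm_+(s,\C)$. Two vertices joined by $d$ arrows give the Lorentz cone of dimension $2d+2$,
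$$\{(x_1,x_2,z)\in\R_{\geq0}^2\times\C^d\colon x_1x_2\geq|z|^2\}.$$
The quiver $1\to3\leftarrow2$ gives the cone $\{x\in\Herm_+(3,\C)\colon x_{21}=0\}$, which is not self-dual.
\end{example}

If $M$ is the matrix counting the arrows of $Q$, then $(I-M)^{-1}$ counts the paths. So $Q$ is determined by the dimensions of the spaces $\cW^Q_{lk}$. The following lemma recognizes these systems.

\begin{lemma}\label{lemquiver}
Let $\cW$ be a system. Suppose that each $\cW_{lk}$ carries an orthogonal map $J$ with $J^2=-\Id$, and that
\begin{equation}\label{Jbil}
J(ab)=(Ja)b=a(Jb),\qquad a\in\cW_{lk},\ b\in\cW_{kh}.
\end{equation}
Then $\cW$ is isomorphic to some $\cW^Q$, with $J$ corresponding to multiplication by $\sqrt{-1}$.
\end{lemma}
\begin{proof}
The map $J$ makes each $\cW_{lk}$ a complex Hilbert space, whose Hermitian product $\langle\cdot,\cdot\rangle$ has real part $(\cdot|\cdot)$. The products in (V1) are complex bilinear. Polarizing $|ab|^2=|a|^2|b|^2$, first in $a$ and then in $b$, we get
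\begin{equation}\label{tens}
\langle ab,a'b'\rangle=\langle a,a'\rangle\langle b,b'\rangle .
\end{equation}
Let $\cQ_{lh}$ be the orthogonal complement in $\cW_{lh}$ of the span of all $\cW_{lk}\cW_{kh}$, $h<k<l$. By induction on $l-h$,
\begin{equation}\label{dec}
\cW_{lh}=\cQ_{lh}+\sum_{h<k<l}\mathrm{span}\,(\cW_{lk}\cQ_{kh}).
\end{equation}
We claim that these complex subspaces are mutually orthogonal. For $\cQ_{lh}$ this holds by definition. Let $h<g<k<l$, $q\in\cQ_{kh}$ and $q'\in\cQ_{gh}$. Then $qq'^\top\in\cW_{kg}$ by (V2), and $(c|qq'^\top)=(cq'|q)=0$ for every $c\in\cW_{kg}$. Hence $qq'^\top=0$, and so $(aq|bq')=\tr(aqq'^\top b^\top)/n_l=0$ for $a\in\cW_{lk}$ and $b\in\cW_{lg}$.

Take a complex orthonormal basis of $\cQ_{lh}$ as the set of arrows of $Q$ from $h$ to $l$. By \eqref{tens}, \eqref{dec} and induction, the products along the paths from $h$ to $l$ form an orthonormal basis of $\cW_{lh}$. The complex linear maps which send the product along $p$ to $S_p$ give the required isomorphism.
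\end{proof}

\begin{lemma}\label{lemstd}
Embed $\Herm(r,\C)\otimes\cZ_Q$ in the Hermitian matrices by the Kronecker product, and let $C_0$ be the cone of its positive semidefinite elements. Then $C_0$ is a composite of $\Herm_+(r,\C)$ and $\Omega_Q$, and $C_0\cong\Omega_{Q[r]}$. In particular $C_0$ is homogeneous.
\end{lemma}
\begin{proof}
Kronecker products of positive semidefinite matrices are positive semidefinite. By Theorem \ref{threal}(ii), every interior point of $\Omega_Q^*$ has the form $x\mapsto\tr(x\xi)$ with $\xi$ positive definite. These two facts show that $C_0$ is a composite.

Index the blocks by pairs $(i,k)$, where $1\leq i\leq r$ and $1\leq k\leq s$, and order the pairs first by $k$ and then by $i$. By a count of dimensions, the embedded space consists of all Hermitian matrices whose $((j,l),(i,k))$ block lies in $\cW^Q_{lk}$ whenever $k\leq l$. By \eqref{qrel}, the blocks below the diagonal form a system $\cU^0$, and $C_0=\Omega_{\cU^0}$. For $(i,k)<(j,l)$, the paths from $(i,k)$ to $(j,l)$ in $Q[r]$ correspond bijectively to the paths from $k$ to $l$ in $Q$, compatibly with concatenation. Hence $\cU^0$ is isomorphic to $\cW^{Q[r]}$.
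\end{proof}

\subsection{Characterization of homogeneous composites}\label{sec32}

\begin{theorem}\label{thmain}
Two cones $A$ and $B$ have a homogeneous composite if and only if, possibly after interchanging them, one of the following holds:
\begin{itemize}
\item[(a)] $A$ is simplicial and $B$ is homogeneous;
\item[(b)] $A\cong\Herm_+(r_1,\C)\oplus\dots\oplus\Herm_+(r_t,\C)$ and $B\cong\Omega_Q$ for a finite quiver $Q$ without oriented cycles.
\end{itemize}
In case {\rm(b)}, every homogeneous composite is isomorphic to $\Omega_{Q[r_1]}\oplus\dots\oplus\Omega_{Q[r_t]}$.
\end{theorem}

In particular, a cone has a homogeneous composite with $\Herm_+(2,\C)$ if and only if it is a quiver cone.

\begin{proof}
Condition (a) is clearly sufficient. In case (b) we take the direct sum of the composites given by Lemma \ref{lemstd}.

Conversely, let $C$ be a homogeneous composite. By Lemmas \ref{lemface} and \ref{lemhom}, both factors are homogeneous. So we may assume that $A=\Omega_\cV$ and $B=\Omega_\cW$, with ranks $r$ and $s$. Denote their diagonal unit blocks by $E_i$ and $F_k$. By Theorem \ref{thinv} we may also assume that $C$ is invariant under
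$$G=\{\rho(T)\otimes\rho(T')\colon T\in H_\cV,\ T'\in H_\cW\}.$$
The \emph{graph} of $\cV$ has an edge $\{i,j\}$, $i<j$, whenever $\cV_{ji}\neq0$. We call this edge \emph{regular} if $\dim\cV_{ji}=2$ and every other vertex is adjacent either to both of $i,j$ or to neither. The same words apply to $\cW$. We proceed in four steps.
\begin{itemize}
\item[(i)] $C=\Omega_\cU$ for a system $\cU$ indexed by the pairs $(i,k)$, which contains commuting copies of $\cV$ and $\cW$.
\item[(ii)] Given an edge of $\cV$ and an edge of $\cW$, at least one of them is regular.
\item[(iii)] Either (a) or (b) holds.
\item[(iv)] In case (b), $C$ has the stated form.
\end{itemize}

\emph{First step.} By Theorem \ref{threal} we can identify $V\otimes W$ with some $\cZ_\cU$ so that $C=\Omega_\cU$ and $G\subset\rho(H_\cU)$. Choose real numbers $\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_s$ linearly independent over $\mathbb Q$, and put
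$$X=d\rho\Big(\sum_i\alpha_iE_i\Big)\otimes\Id+\Id\otimes d\rho\Big(\sum_k\beta_kF_k\Big).$$
This operator is diagonalizable. Its eigenspaces are the non-zero spaces $\tilde\cV_{ji}\otimes\tilde\cW_{lk}$, $i\leq j$, $k\leq l$, with eigenvalues $\alpha_i+\alpha_j+\beta_k+\beta_l$.

Write $X=d\rho(\Gamma+Y)$, where $\Gamma\in\mathfrak h_\cU$ is diagonal with entries $\gamma_a$, and $Y\in\mathfrak h_\cU$ is strictly lower triangular. Conjugating by unipotent elements of $H_\cU$, one block subdiagonal after another, we remove all blocks $Y_{ba}$ with $\gamma_a\neq\gamma_b$. Then $d\rho(Y)$ is nilpotent and commutes with $d\rho(\Gamma)$, so $Y=0$ by the uniqueness of the Jordan decomposition. After this change of identification, $X=d\rho(\Gamma)$.

Each diagonal unit block $P_a$ of $\cU$ is an eigenvector of $X$ and lies in $C$. The functional $\tr\otimes\tr$ is positive on $(A\tmax B)\setminus\{0\}$, and it vanishes on every eigenspace other than the lines $\R E_i\otimes F_k$. So $P_a$ is a positive multiple of some $E_i\otimes F_k$. Every pair $(i,k)$ occurs. Indeed, the coefficient of $E_i\otimes F_k$ is a non-zero element of $C^*$, so it is positive at the interior point $\sum_aP_a$. After rescaling by a diagonal element of $H_\cU$, the indices of $\cU$ are therefore the pairs $(i,k)$, in some total order $<$, with
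$$P_{(i,k)}=E_i\otimes F_k,\qquad\gamma_{(i,k)}=\alpha_i+\beta_k .$$
The operator $X$ acts on $\tilde\cU_{ba}$ as $\gamma_a+\gamma_b$. Comparing eigenspaces we find, for $i<j$ and $k<l$,
\begin{gather}
\tilde\cU_{(j,k),(i,k)}=\tilde\cV_{ji}\otimes F_k,\qquad\tilde\cU_{(i,l),(i,k)}=E_i\otimes\tilde\cW_{lk},\label{p1}\\
\tilde\cU_{(j,l),(i,k)}\oplus\tilde\cU_{(i,l),(j,k)}=\tilde\cV_{ji}\otimes\tilde\cW_{lk}.\label{p2}
\end{gather}

For $v\in\cV_{ji}$ write $d\rho(v)\otimes\Id=d\rho(T_v)$ with $T_v\in\mathfrak h_\cU$. Then $[\Gamma,T_v]=(\alpha_j-\alpha_i)T_v$. So $T_v$ can have non-zero blocks only in the positions $((j,k),(i,k))$, $1\leq k\leq s$; call these blocks $v_k$. Applying $d\rho(T_v)$ once and twice to $P_{(i,k)}$, we get
$$\tilde v\otimes F_k=\tilde v_k,\qquad 2|v|^2E_j\otimes F_k=2|v_k|^2P_{(j,k)} .$$
Thus, if $\cV_{ji}\neq0$, then $(i,k)<(j,k)$, and $v\mapsto v_k$ is an isometry of $\cV_{ji}$ onto $\cU_{(j,k),(i,k)}$.

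In the same way, if $\cW_{lk}\neq0$, then $(i,k)<(i,l)$, and the operators $\Id\otimes d\rho(w)$ give isometries $w\mapsto w_i$ of $\cW_{lk}$ onto $\cU_{(i,l),(i,k)}$. The map $d\rho$ is an injective homomorphism of Lie algebras, and operators acting on different factors commute. Hence
\begin{equation}\label{comm}
v_lw_i=w_jv_k,\qquad(vv')_k=v_kv'_k,\qquad(ww')_i=w_iw'_i,
\end{equation}
where $v\in\cV_{ji}$, $w\in\cW_{lk}$, and $vv'$, $ww'$ are any products as in (V1).

\emph{Second step.} Fix edges $i<j$ of $\cV$ and $k<l$ of $\cW$, and put $n=\dim\cV_{ji}$, $m=\dim\cW_{lk}$. Suppose first that $(j,k)<(i,l)$, so that
$$(i,k)<(j,k)<(i,l)<(j,l).$$
We will show that the edge $\{i,j\}$ is regular. Define linear maps on $\cV_{ji}\otimes\cW_{lk}$ by
$$\mu(v\otimes w)=v_lw_i\in\cU_{(j,l),(i,k)},\qquad\nu(v\otimes w)=w_iv_k^\top\in\cU_{(i,l),(j,k)} .$$
We have $\tilde v\otimes\tilde w=d\rho(T_v)\tilde w_i$, and the blocks of this matrix below the diagonal are exactly $\mu(v\otimes w)$ and $\nu(v\otimes w)$. By \eqref{p2}, the map $(\mu,\nu)$ is a bijection onto $\cU_{(j,l),(i,k)}\oplus\cU_{(i,l),(j,k)}$.

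Let $|v|=1$. By \eqref{norm}, $y\mapsto v_ly$ is an isometry of $\cU_{(i,l),(j,k)}$ into $\cU_{(j,l),(j,k)}$. By \eqref{comm} it sends $\nu(v\otimes w)$ to $w_jv_kv_k^\top=w_j$, so it is onto. Therefore
\begin{equation}\label{nu}
\dim\cU_{(i,l),(j,k)}=m,\qquad|\nu(v\otimes w)|=|w|,\qquad(\nu(v\otimes w)|y)=(w_j|v_ly).
\end{equation}
Moreover $(\mu(v\otimes w)|x)=(w_jv_k|x)=(w_j|xv_k^\top)$. Now take $x=\mu(v'\otimes w')$ and $y=\nu(v'\otimes w')$, where $v'\in\cV_{ji}$ and $w'\in\cW_{lk}$. By \eqref{comm} and (V3),
$$xv_k^\top+v_ly=w'_j\,(v'_kv_k^\top+v_kv_k'^\top)=2(v|v')\,w'_j .$$
Hence $(\mu(v\otimes w)|x)+(\nu(v\otimes w)|y)=2(v|v')(w|w')$. In other words,
\begin{equation}\label{orth}
2^{-1/2}(\mu,\nu)\ \text{ is an isometric bijection.}
\end{equation}
By \eqref{orth}, the squared Hilbert--Schmidt norm of $\nu$ is $2\dim\cU_{(i,l),(j,k)}=2m$. By the second formula in \eqref{nu}, it is $nm$. So $n=2$, and
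\begin{equation}\label{half}
\dim\cU_{(j,l),(i,k)}=nm/2 .
\end{equation}

Suppose that a third vertex $h$ of $\cV$ is adjacent to $i$ but not to $j$. Then $h>i$ by \eqref{trans}, so $(j,k)<(i,l)<(h,l)$. Both consecutive spaces of $\cU$ are non-zero, and \eqref{trans} gives $\cU_{(h,l),(j,k)}\neq0$. This contradicts \eqref{p2}, because $\tilde\cV_{hj}=0$. If $h$ is adjacent to $j$ but not to $i$, then $h<j$, and the chain $(h,k)<(j,k)<(i,l)$ gives a contradiction in the same way. Thus $\{i,j\}$ is regular.

If $(i,l)<(j,k)$, we exchange the roles of the factors and find that $\{k,l\}$ is regular. By \eqref{comm} this exchange leaves $\mu$ unchanged, and it replaces $\nu$ by its transpose. So \eqref{orth} and \eqref{half} hold in both cases.

\emph{Third step.} If one of the graphs has no edge, then its cone is simplicial and (a) holds. Otherwise, by (ii), all edges of one of the graphs are regular. Let it be the graph of $\cV$. Its components are then complete graphs, and all its non-zero spaces $\cV_{ji}$ have dimension $2$.

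Consider a component with $d\geq2$ vertices, and number them $1,\dots,d$ in increasing order. Choose unit vectors $u_{i+1,i}\in\cV_{i+1,i}$. Let $u_{ji}=u_{j,j-1}\cdots u_{i+1,i}$, and let $u_{ii}$ be the identity. Identify $\cV_{d1}$ isometrically with $\C$ so that $u_{d1}=1$, and identify $\cV_{ji}$ with $\cV_{d1}$ by the isometry $v\mapsto u_{dj}vu_{i1}$. Each product in (V1) becomes a real bilinear product on $\C$ which has unit $1$ and multiplies norms. For such a product, the square of $\sqrt{-1}$ is a unit vector orthogonal to $\sqrt{-1}$. It is not $1$, since there are no zero divisors. So the product is the usual one, and the component gives the cone $\Herm_+(d,\C)$. Hence $A$ is as in (b).

Now fix an edge $i<j$ of $\cV$ and an orthonormal basis $v,v'$ of $\cV_{ji}$. Let $\cW_{lk}\neq0$. By \eqref{norm} and \eqref{half}, the maps $w\mapsto v_lw_i$ and $w\mapsto v'_lw_i$ are isometries of $\cW_{lk}$ onto $\cU_{(j,l),(i,k)}$. So the formula
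\begin{equation}\label{defJ}
v_l(Jw)_i=v'_lw_i
\end{equation}
defines an orthogonal map $J$ of $\cW_{lk}$. Polarizing \eqref{norm} gives
$$(Jw|w)=(v'_lw_i|v_lw_i)=(v'|v)|w|^2=0,$$
so $J$ is skew and $J^2=-\Id$. For $w\in\cW_{lk}$ and $w'\in\cW_{kh}$, relations \eqref{comm} yield
\begin{align*}
v_l(J(ww'))_i&=v'_lw_iw'_i=v_l((Jw)w')_i,\\
v_l(J(ww'))_i&=w_jv'_kw'_i=w_jv_k(Jw')_i=v_l(w(Jw'))_i .
\end{align*}
Thus \eqref{Jbil} holds, and $B$ is a quiver cone by Lemma \ref{lemquiver}.

\emph{Fourth step.} Assume (b). We take $\cW=\cW^Q$, and for $\cV$ the system with $\cV_{ji}=\C$ inside each summand of $A$. The group $G$ contains the dilations of the summands of $A$. So $C$ is a direct sum of invariant composites of these summands with $B$, and they are homogeneous by Lemma \ref{lemhom}. The case $r=1$ being trivial, it is enough to treat $A=\Herm_+(r,\C)$ with $r\geq2$.

Define $J$ by \eqref{defJ} for the edge $\{1,r\}$, with $v=1$ and $v'=\sqrt{-1}$. The quiver given by Lemma \ref{lemquiver} has the same numbers of paths as $Q$, so it is $Q$. After transport by the isomorphism of that lemma, $J$ is multiplication by $\sqrt{-1}$ on $\cW^Q$. We claim that now $C$ equals the cone $C_0$ of Lemma \ref{lemstd}.

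We first compare the Peirce spaces. For the edge $\{1,r\}$, formula \eqref{defJ} shows that $\ker\mu$ is the kernel of the scalar multiplication $\C\otimes_\R\cW_{lk}\to\cW_{lk}$. For another edge $i<j$, multiply $v_lw_i$ on the left by the block coming from $1\in\cV_{rj}$ (if $j<r$), and on the right by the block coming from $1\in\cV_{i1}$ (if $i>1$). This operation is injective, and by \eqref{comm} it turns the map $\mu$ of $\{i,j\}$ into that of $\{1,r\}$. So the two kernels agree. By \eqref{orth}, $\ker\nu$ is the orthogonal complement of $\ker\mu$. Hence
\begin{align*}
\tilde\cU_{(i,l),(j,k)}&=\ker\mu=\{1\otimes w+\sqrt{-1}\otimes Jw\colon w\in\cW_{lk}\},\\
\tilde\cU_{(j,l),(i,k)}&=\ker\nu=\{1\otimes w-\sqrt{-1}\otimes Jw\colon w\in\cW_{lk}\},
\end{align*}
where $v\otimes w$ is identified with $\tilde v\otimes\tilde w$. In the Kronecker product $\tilde v\otimes\tilde w$, the $((j,l),(i,k))$ block is $vw$ and the $((i,l),(j,k))$ block is $\bar vw$. Together with \eqref{p1}, this shows that $\cU$ and $\cU^0$ have the same Peirce spaces. Their diagonal groups therefore act on $V\otimes W$ by the same operators.

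From now on we use the realization $\cU^0$. The elements $T\in\mathfrak h_{\cU^0}$ for which $d\rho(T)$ generates automorphisms of $C$ form a Lie algebra. It contains all diagonal matrices, so it contains each block of each of its elements. Since $C$ is $G$-invariant, it contains the whole spaces in the positions $((j,k),(i,k))$ and $((i,l),(i,k))$, where $i<j$ and $k<l$. Their brackets fill the position $((j,l),(i,k))$. Hence $C$ is invariant under $\rho(H')$, where $H'$ is the group of those $T\in H_{\cU^0}$ whose $((j,l),(i,k))$ block vanishes unless $i\leq j$ and $k\leq l$.

An interior point of $C_0$ has the form $TT^*=\sum cc^*$, where $T\in H_{\cU^0}$ and $c$ runs over the block columns of $T$. The column with index $(i,k)$ has its $(j,l)$ entry in $\cW^Q_{lk}$ for $l\geq k$, and its other entries vanish. It is a limit of columns of the same shape whose $(1,k)$ entry is a non-zero scalar. Multiplying such a column by a complex number of modulus one, we make this entry positive without changing $cc^*$. The resulting column is the $(1,k)$ column of some $T'\in H'$, so $cc^*=\rho(T')(E_1\otimes F_k)\in C$. Since $C$ is closed and convex, $C_0\subset C$.

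Dually, by Theorem \ref{threal}(ii), an interior point of $C_0^*$ is a sum of functionals $z\mapsto\tr(yzy^*)$, where $y$ runs over the block rows of some $T\in H_{\cU^0}$. As above, up to a limit and a scalar of modulus one, the row with index $(j,l)$ is the $(r,l)$ row of some $T'\in H'$. The corresponding functional is a positive multiple of the coefficient of $E_r\otimes F_l$ in $\rho(T')z$, which is non-negative for $z\in C$. Thus $C_0^*\subset C^*$, and so $C=C_0\cong\Omega_{Q[r]}$.
\end{proof}

\begin{remark}
The cone $\Omega_Q$ determines $Q$. Indeed, if $\Omega_Q\cong\Omega_{Q'}$, apply the first step with $A=\R_{\geq0}$, $\cW=\cW^Q$ and $\cU=\cW^{Q'}$. It gives a bijection of the vertices which preserves the numbers of directed paths, and hence the numbers of arrows.
\end{remark}

\subsection{Comments}\label{sec33}
\begin{enumerate}
\item The role of self-duality in \cite{HO85,BW14} can be read off from Theorem \ref{thmain}. For an irreducible symmetric cone all the spaces $\cV_{lk}$ have the same dimension \cite{FK94}. If a quiver has at least three vertices and exactly $d\geq1$ paths from $k$ to $l$ for all $k<l$, then $d\geq d^2$, so it is a chain. Now suppose that neither factor is simplicial and that the composite is symmetric. Then $Q[r]$ is a disjoint union of chains for some $r\geq2$. So is $Q$, and both factors are positive cones of $C^*$-algebras.

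\item Self-duality of the two factors is not enough for this conclusion. For the Lorentz cone of Example \ref{ex}, the interior of $C_0$ is
$$\Big\{(X_1,X_2,Z_1,\dots,Z_d)\colon X_1>0,\ X_2>\sum_{a=1}^dZ_aX_1^{-1}Z_a^*\Big\},$$
where $X_1,X_2$ are Hermitian and the $Z_a$ are arbitrary complex $r\times r$ matrices. For $r=d=2$ this is a homogeneous composite, of dimension $24$, of the cones of positive semidefinite complex and quaternionic $2\times2$ matrices. By comment (1), the only irreducible symmetric cones having a homogeneous composite with a qubit are the cones $\Herm_+(s,\C)$ and the Lorentz cones of even dimension.

\item The triangular group of $\Omega_Q$ consists of the elements of the path algebra $\C Q$ with positive coefficients at the vertices. If any two vertices are joined by at most one path, $\Omega_Q$ is a complex analogue of the cones attached to partially ordered sets in \cite{AW04}. By Theorem \ref{thmain}, two quiver cones have a homogeneous composite only if one of the quivers is a disjoint union of chains.

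\item Theorem \ref{thmain} gives the composite up to linear isomorphism, and the fourth step identifies the $G$-invariant homogeneous composites as subsets of $V\otimes W$. We do not describe the positions in $V\otimes W$ of the remaining ones.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AW04}
S.~A. Andersson and G.~G. Wojnar.
\newblock Wishart distributions on homogeneous cones.
\newblock {\em J. Theoret. Probab.}, 17(4):781--818, 2004.

\bibitem{ALPP21}
G.~Aubrun, L.~Lami, C.~Palazuelos and M.~Pl\'avala.
\newblock Entangleability of cones.
\newblock {\em Geom. Funct. Anal.}, 31:181--205, 2021.

\bibitem{BGW13}
H.~Barnum, C.~P. Gaebler and A.~Wilce.
\newblock Ensemble steering, weak self-duality, and the structure of probabilistic theories.
\newblock {\em Found. Phys.}, 43:1411--1427, 2013.

\bibitem{BGW20}
H.~Barnum, M.~A. Graydon and A.~Wilce.
\newblock Composites and categories of {E}uclidean {J}ordan algebras.
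\newblock {\em Quantum}, 4:359, 2020.

\bibitem{BUW23}
H.~Barnum, C.~Ududec and J.~van~de Wetering.
\newblock Self-duality and {J}ordan structure of quantum theory follow from homogeneity and pure transitivity.
\newblock arXiv:2306.00362, 2023.

\bibitem{BW14}
H.~Barnum and A.~Wilce.
\newblock Local tomography and the {J}ordan structure of quantum theory.
\newblock {\em Found. Phys.}, 44:192--212, 2014.

\bibitem{Be60}
J.-P. Benz\'ecri.
\newblock Sur les vari\'et\'es localement affines et localement projectives.
\newblock {\em Bull. Soc. Math. France}, 88:229--332, 1960.

\bibitem{FK94}
J.~Faraut and A.~Kor\'anyi.
\newblock {\em Analysis on symmetric cones}.
\newblock Oxford University Press, 1994.

\bibitem{GIL25}
J.~Gouveia, M.~Ito and B.~F. Louren\c{c}o.
\newblock Faces of homogeneous cones and applications to homogeneous chordality.
\newblock Preprint, 2025.

\bibitem{HO85}
H.~Hanche-Olsen.
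\newblock {JB}-algebras with tensor products are {$C^*$}-algebras.
\newblock In {\em Operator algebras and their connections with topology and ergodic theory}, Lecture Notes in Math. 1132, pages 223--229. Springer, 1985.

\bibitem{Is11}
H.~Ishi.
\newblock Representation of clans and homogeneous cones.
\newblock {\em Vestn. Tambov. Univ.}, 16:1669--1675, 2011.

\bibitem{Is15}
H.~Ishi.
\newblock Matrix realization of a homogeneous cone.
\newblock In {\em Geometric Science of Information}, Lecture Notes in Comput. Sci. 9389, pages 248--256. Springer, 2015.

\bibitem{NP69}
I.~Namioka and R.~R. Phelps.
\newblock Tensor products of compact convex sets.
\newblock {\em Pacific J. Math.}, 31:469--480, 1969.

\bibitem{Vi61}
\`E.~B. Vinberg.
\newblock The {M}orozov--{B}orel theorem for real {L}ie groups.
\newblock {\em Dokl. Akad. Nauk SSSR}, 141:270--273, 1961.

\bibitem{Vi63}
\`E.~B. Vinberg.
\newblock The theory of homogeneous convex cones.
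\newblock {\em Tr. Mosk. Mat. Obs.}, 12:303--358, 1963.

\end{thebibliography}
\end{document}
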